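\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[A short proof of regularity on the boundary of a simplex]{A short proof of regularity for the real Monge--Amp\`ere equation on the boundary of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreasson, Hultgren, Jonsson, Mazzon and McCleerey proved that symmetric solutions to the real Monge--Amp\`ere equation on the boundary of a simplex, with doubling data, are strictly convex and uniformly $C^{1,\alpha}$, and that their c-gradients are bi-H\"older homeomorphisms. Their argument rests on the boundary regularity theory of Caffarelli and Jhaveri--Savin. We give a short proof that does not use this theory. In its place stands one inequality for the duality gap, obtained by comparing the masses of a few homothetic convex sets.
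\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
On a compact special affine manifold, the real Monge--Amp\`ere equation was studied by Cheng and Yau~\cite{CY82}. The affine manifolds that appear in the SYZ conjecture have singularities, and since the work of Li~\cite{Li22} on the Fermat family, the boundary of a simplex has served as a basic example. Weak solutions on it were constructed in~\cite{HJMM24}. Their regularity is the subject of the paper~\cite{AHJMM} by Andreasson, Hultgren, Jonsson, Mazzon and McCleerey. The purpose of this note is to prove the three theorems of that paper by more elementary means.

Let $d\ge1$, let $\Delta$ be a $(d+1)$-dimensional simplex with barycenter at the origin, and let $\Delta^\vee$ be its polar. The group $G$ of permutations of the $d+2$ vertices acts on $A:=\partial\Delta$ and $B:=\partial\Delta^\vee$. The c-transform of a bounded function $\phi$ on $A$ is the function $\phi^c(y):=\sup_{x\in A}(\langle x,y\rangle-\phi(x))$ on $B$, and likewise with $A$ and $B$ exchanged. Write $\cP_{\sym}$ for the set of $G$-invariant $\phi$ with $\phi^{cc}=\phi$. For $\phi\in\cP_{\sym}$ and $\psi:=\phi^c$, the \emph{duality gap}
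\[
D(x,y):=\phi(x)+\psi(y)-\langle x,y\rangle
\]
is continuous and nonnegative on $A\times B$. We call $x$ and $y$ \emph{partners} if $D(x,y)=0$. The c-subgradients $\partial^c\phi(x)$ and $\partial^c\psi(y)$ are the sets of partners of $x$ and of $y$.

Given symmetric, absolutely continuous probability measures $\mu$ on $A$ and $\nu$ on $B$, we consider the condition
\begin{equation}\tag{$\star$}
\text{some measure $\pi$ on $A\times B$ with marginals $\mu$ and $\nu$ is concentrated on $\{D=0\}$.}
\end{equation}
It follows from either of the equations $(\partial^c\phi)_*\mu=\nu$ and $(\partial^c\psi)_*\nu=\mu$ assumed in~\cite{AHJMM}, by lifting the measure to the graph. When $\nu$ is normalized Lebesgue measure, the second equation is the Monge--Amp\`ere equation $\mu_\phi=\mu$ of~\cite{HJMM24}.

The regular loci $A_{\reg}\subset A$ and $B_{\reg}\subset B$ are covered by finitely many affine charts, in which $\phi$ and $\psi$ are represented by \emph{local potentials}. These make up what~\cite{AHJMM} calls the metrics induced by $\phi$ and $\psi$. We recall the charts in Section~\ref{sec:setup}, along with the notion of a doubling measure. Any density bounded away from zero and infinity is doubling.

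\begin{thmA}
Let $\mu$ and $\nu$ be symmetric, absolutely continuous, doubling probability measures on $A$ and $B$, and suppose $\phi\in\cP_{\sym}$ and $\psi=\phi^c$ satisfy~$(\star)$.
\begin{itemize}
\item[(i)] There are $\alpha\in(0,1)$ and $C>1$ such that each local potential $u$ of $\phi$ or $\psi$ is differentiable and satisfies, for all $s,s'$ in its chart,
\begin{gather*}
|\nabla u(s')-\nabla u(s)|\le C|s'-s|^\alpha,\\
C^{-1}|s'-s|^{1+1/\alpha}\le u(s')-u(s)-\nabla u(s)\cdot(s'-s)\le C|s'-s|^{1+\alpha}.
\end{gather*}
\item[(ii)] If the densities are smooth and positive on $A_{\reg}$ and $B_{\reg}$, then the local potentials are $C^\infty$, with positive definite Hessians.
\end{itemize}
In particular, if the density of $\mu$ is smooth on $A_{\reg}$ and bounded away from zero and infinity, then the solution of $\mu_\phi=\mu$ induces a smooth, strictly convex, uniformly $C^{1,\alpha}$ metric on $A_{\reg}$.
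\end{thmA}

This is Theorem~A of~\cite{AHJMM}, in the general form given in Theorem~2.2 there. Smoothness and strict convexity go back to Andreasson and Hultgren~\cite{AH23}. The next statement includes the singular points.

\begin{thmB}
Under the hypotheses of Theorem~A\,(i), the maps $\partial^c\phi\colon A\to B$ and $\partial^c\psi\colon B\to A$ are single-valued everywhere. They are mutually inverse homeomorphisms, H\"older continuous for the Euclidean distances, and they exchange $A_{\reg}$ and $B_{\reg}$.
\end{thmB}

In the situation of Theorem~A\,(ii), the Hessians of the local potentials of $\phi$ form a Riemannian metric on $A_{\reg}$. Let $d_\phi$ be its distance function and $\widehat A$ the completion of $(A_{\reg},d_\phi)$.

\begin{thmC}
Under the hypotheses of Theorem~A\,(ii), the identity of $A_{\reg}$ extends uniquely to a H\"older continuous map $\chi$ from $A$, with the Euclidean distance, to $\widehat A$. This map is surjective, has connected fibers, and satisfies $\chi^{-1}(A_{\reg})=A_{\reg}$. It is a homeomorphism if $d\le2$. The same holds for $B$ and $\psi$.
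\end{thmC}

The proofs in~\cite{AHJMM} use the symmetry to pass to a transport problem between convex domains in $\R^d$. The analytic difficulty is then handled by quoting the regularity theorems of Caffarelli~\cite{Caf92a,Caf92b} and their extension to doubling measures by Jhaveri and Savin~\cite{JS22}. The proof of the boundary theorem, as presented in~\cite[\S\S2--3]{JS22}, has several stages. One extends the potential to $\R^d$, constructs sections with prescribed center of mass, normalizes them by John's lemma, proves a maximum principle of Alexandrov type, and derives an engulfing property, which is then iterated.

We need none of these stages. We show directly that, for transport between doubling measures on convex bodies, any four points satisfy
\begin{equation}\tag{$\star\star$}
|(x'-x)\cdot(y'-y)|\le L\bigl(D(x',y)+D(x,y)+D(x,y')\bigr),
\end{equation}
with $L$ a constant. The proof uses only that a convex set keeps a fixed fraction of its mass when it is contracted towards one of its points. It does not distinguish between interior and boundary points. Theorem~A\,(i) follows from~$(\star\star)$ by calculus in one variable. For Theorem~B, a single transposition then takes the place of the stratification used in~\cite{AHJMM}. The only result on Monge--Amp\`ere equations that we quote is the interior Schauder theorem for solutions already known to be strictly convex. It is not used for Theorem~A\,(i) or Theorem~B.

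\smallskip
Bounds like~$(\star\star)$ are known as \emph{consequences} of Caffarelli's theory; see for instance Wu~\cite[Lemma~2.4 and~(2.4)]{Wu26}. What appears to be new is the direct proof, which lets us reverse the implication. Several ingredients have precedents. The first step in the proof of~$(\star\star)$ is a variant of the comparison between sections and extrinsic balls in Collins--Tong~\cite[\S2.2]{CT25}. The last step is a standard decay argument for doubling measures, related to the count of disjoint sets in~\cite[\S3]{JS22}. Obtaining power growth from a differential inequality along segments is an idea of Forzani and Maldonado~\cite{FM04}. The reduction to charts by reflections comes from~\cite{HJMM24}; see also~\cite[Proposition~3.1]{DH24}. From~\cite{AHJMM} we take the idea of playing the stabilizer of a point against strict convexity, and the length estimate in Section~\ref{sec:completions}. We prove all of these steps here.

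\medskip
Section~\ref{sec:setup} describes the charts and the doubling condition. Section~\ref{sec:transport}, which takes place in $\R^d$, contains~$(\star\star)$ and its consequences. Theorems~A, B and~C are deduced in Sections~\ref{sec:charts}, \ref{sec:singular} and~\ref{sec:completions}.

\section{Setup}\label{sec:setup}
Number the vertices $m_0,\dots,m_{d+1}$ of $\Delta$ and $n_0,\dots,n_{d+1}$ of $\Delta^\vee$ so that $\langle m_i,n_j\rangle=1-(d+2)\delta_{ij}$. We write $x=\sum x_km_k\in A$ and $y=\sum y_kn_k\in B$ in barycentric coordinates, which have sum $1$ and minimum $0$. The group $G$ permutes the coordinates, and
\begin{equation}\label{eq:pairing}
\langle x,y\rangle=1-(d+2)\sum\nolimits_kx_ky_k.
\end{equation}
The facets and the small stars of $A$ are
\[
\sigma_i:=\{x\in A: x_i=0\}
\quad\text{and}\quad
S_i:=\{x\in A: x_i=\max\nolimits_kx_k\}.
\]
Their interiors $\sigma_i^\circ$ and $S_i^\circ$ consist of the points at which $x_i$ is the only smallest, respectively the only largest, coordinate. The union of these interiors is $A_{\reg}$. The facets $\tau_i$, the small stars $T_i$ and the regular locus of $B$ are defined in the same way. We call $(S_i,\tau_i)$ and $(\sigma_i,T_i)$ the \emph{dual pairs}.

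Fix $j\ne i$, and define coordinates $s$ on $S_i$ and $t$ on $\tau_i$ by
\[
s_k:=\langle x,n_k-n_j\rangle=(d+2)(x_j-x_k),\qquad t_k:=y_k\qquad(k\ne i,j).
\]
Clearly $t$ identifies $\tau_i$ with a simplex in $\R^d$. Setting $s_j:=0$, we recover $x\in S_i$ from
\[
(d+2)x_k=\max_{l\ne i}s_l-s_k\qquad(k\ne i).
\]
These $x_k$ are convex functions of $s$, and the image of $S_i$ is given by $\sum_{k\ne i}x_k+\max_{k\ne i}x_k\le1$. Hence $s$ is a bi-Lipschitz map of $S_i$ onto a convex body, that is, a compact convex set with nonempty interior. It takes Lebesgue measure to a constant multiple of Lebesgue measure, because on each $S_i\cap\sigma_l$ the linear map $(x_k)_{k\ne i,l}\mapsto s/(d+2)$ is unimodular.

On $\tau_i$ we have $y=n_j+\sum_{k\ne i,j}t_k(n_k-n_j)$. So on $S_i\times\tau_i$,
\begin{equation}\label{eq:chart}
D(x,y)=u(s)+v(t)-s\cdot t,
\quad\text{where}\quad
u(s):=\phi(x)-\langle x,n_j\rangle,\quad v(t):=\psi(y).
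\end{equation}
Exchanging the roles of $A$ and $B$ gives coordinates on $(\sigma_i,T_i)$ in which $D$ has the same form. On the interiors, and up to constant factors, these coordinates are the charts of~\cite{HJMM24,AHJMM}. The functions $u$ and $v$ are the local potentials.

\medskip
An absolutely continuous finite measure $\mu$ on a convex body $X\subset\R^d$ is \emph{doubling} if there is $C>1$ such that $\mu(K)\le C\mu(c_K+\frac12(K-c_K))$ for every convex body $K\subset X$, where $c_K$ is the centroid of $K$. A measure on $A$ or $B$ is doubling if it is so in each chart. We use this condition only through the following consequence. For a density $f$ bounded away from zero and infinity it is obvious, with $\theta=3^{-d}\inf f/\sup f$.

\begin{lem}\label{lem:doubling}
If $\mu$ is doubling on $X$, there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:contract}
\mu\bigl(\tfrac23z+\tfrac13K\bigr)\ge\theta\mu(K)
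\quad\text{for all compact convex $K\subset X$ and all $z\in K$.}
\end{equation}
\end{lem}
\begin{proof}
If $K$ has empty interior, then $\mu(K)=0$. Otherwise place $c_K$ at the origin, so that $-K\subset dK$ by Minkowski's classical inclusion~\cite[\S34]{BF34}. With $\lambda:=\frac{2d+1}{2d+2}$ we get
\[
\tfrac12K-(1-\lambda)z\subset\bigl(\tfrac12+d(1-\lambda)\bigr)K=\lambda K.
\]
Thus $z+\lambda(K-z)$ contains $\frac12K$ and has mass at least $C^{-1}\mu(K)$. Apply this $r$ times, where $\lambda^r\le\frac13$, and take $\theta=C^{-r}$.
\end{proof}

For Theorem~A\,(ii) we need the following local result. The case $k=0$ is due to Caffarelli~\cite{Caf90}, and the others follow by linear Schauder theory; see also~\cite{Fig17}.

\begin{thm}\label{thm:schauder}
Let $u$ be a strictly convex function on an open convex set $\Omega\subset\R^d$. Suppose that $\det\nabla^2u=\rho$ in the sense of Alexandrov, i.e.\ $|\partial u(E)|=\int_E\rho$ for Borel sets $E\subset\Omega$. If $\rho>0$ and $\rho\in C^{k,\alpha}_{\mathrm{loc}}(\Omega)$, with $k\ge0$ and $0<\alpha<1$, then $u\in C^{k+2,\alpha}_{\mathrm{loc}}(\Omega)$.
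\end{thm}

\section{Optimal transport between convex bodies}\label{sec:transport}
In this section $X,Y\subset\R^d$ are convex bodies, and $u\colon X\to\R$, $v\colon Y\to\R$ are continuous functions with
\[
D(x,y):=u(x)+v(y)-x\cdot y\ge0.
\]
As before, $x$ and $y$ are partners if $D(x,y)=0$. We assume that $\{D=0\}$ carries a nonzero finite measure whose marginals $\mu$ and $\nu$ satisfy~\eqref{eq:contract} on $X$ and $Y$. Our goal is a new proof of the following theorem of Caffarelli and Jhaveri--Savin.

\begin{thm}\label{thm:holder}
The set $\{D=0\}$ is the graph of a bijection $F\colon X\to Y$. There are $\alpha\in(0,1)$, depending only on $\theta$, and $C>1$ such that, for all $x,x'\in X$,
\begin{gather*}
|F(x')-F(x)|\le C|x'-x|^\alpha,\\
C^{-1}|x'-x|^{1+1/\alpha}\le u(x')-u(x)-F(x)\cdot(x'-x)\le C|x'-x|^{1+\alpha}.
\end{gather*}
In particular $F=\nabla u$ in the interior of $X$. The same holds for $v$ and $F^{-1}$.
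\end{thm}

We begin with three observations. First, iterating~\eqref{eq:contract} shows that $\mu$ and $\nu$ have full support. The projections of $\{D=0\}$ are compact and of full measure, so every point of $X$ or $Y$ has a partner. Hence $u(x)=\max_{y\in Y}(x\cdot y-v(y))$ is convex, as is $v$, and $D$ is convex in each variable. Second, if $E\subset X$ and $E'\subset Y$ are compact and all partners of points of $E$ lie in $E'$, then $\mu(E)\le\nu(E')$. The same holds with $X$ and $Y$ exchanged. Third, for any $x,x'\in X$ and $y,y'\in Y$,
\begin{equation}\label{eq:identity}
(x'-x)\cdot(y'-y)=D(x',y)+D(x,y')-D(x,y)-D(x',y').
\end{equation}

\begin{lem}\label{lem:four}
There is $L>2$, depending only on $\theta$, such that for all $x,x'\in X$ and $y,y'\in Y$,
\[
|(x'-x)\cdot(y'-y)|\le L\bigl(D(x',y)+D(x,y)+D(x,y')\bigr).
\]
\end{lem}
\begin{proof}
Translating $X$ and $Y$ preserves the form of $D$, as it only adds affine functions to $u$ and $v$. We may therefore assume $(x,y)=(0,0)$, and we write $(a,b)$ for $(x',y')$. Fix any $h>2\bigl(D(a,0)+D(0,0)+D(0,b)\bigr)$, and consider the compact convex sets
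\[
P:=\{x\in X: D(x,0)\le h\},\quad
Q:=\{y\in Y: D(0,y)\le h\},\quad
Q_r:=\{y\in Q: |a\cdot y|\le r\}.
\]
Then $0,a\in P$ and $0,b\in Q$. Also $\nu(Q)>0$, since $Q$ is a neighborhood of $0$ in $Y$. If $x$ and $y$ are any partners, then~\eqref{eq:identity} gives
\begin{equation}\label{eq:slope}
(p-x)\cdot y=D(p,0)-D(x,0)-D(p,y)\le h\quad\text{for all $p\in P$.}
\end{equation}
We shall see that the slab $Q_{5h}$ holds a definite fraction of the mass of $Q$, and that this is impossible if $|a\cdot b|$ is much larger than $h$.

\smallskip
\textbf{Step 1}: $\mu(P)\ge\theta\nu(Q)$.

Let $y$ be a partner of $x\in\frac13P$. Taking $p=3x$ in~\eqref{eq:slope} gives $x\cdot y\le h/2$, so by~\eqref{eq:identity},
\[
D(0,y)=x\cdot y+D(0,0)-D(x,0)\le h.
\]
Thus partners of points of $\frac13P$ lie in $Q$. Symmetrically, partners of points of $\frac13Q$ lie in $P$. Hence $\mu(P)\ge\nu(\frac13Q)\ge\theta\nu(Q)$.

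\smallskip
\textbf{Step 2}: $\nu(Q_{5h})\ge\theta^3\nu(Q)$.

Contracting $\frac13P$ towards $\frac13a$ gives the set $E:=\frac29a+\frac19P\subset\frac13P$, and $\mu(E)\ge\theta^2\mu(P)$. Let $y$ be a partner of $x\in E$. We saw in Step~1 that $y\in Q$. Both points $x\pm\frac29a$ lie in $P$, since $P$ is convex and contains $0$ and $a$. So~\eqref{eq:slope} gives $|a\cdot y|\le\frac92h$, and $y\in Q_{5h}$. Hence $\nu(Q_{5h})\ge\mu(E)\ge\theta^3\nu(Q)$.

\smallskip
\textbf{Step 3}: $\nu(Q_{r/4})\le(1-\theta)\nu(Q_r)$ whenever $0<r\le|a\cdot b|$.

Choose $z$ on the segment $[0,b]$ with $|a\cdot z|=r$. Then $z\in Q_r$, so $\frac23z+\frac13Q_r$ is a subset of $Q_r$ of mass at least $\theta\nu(Q_r)$. Its points $y$ satisfy $|a\cdot y|\ge r/3$, so it misses $Q_{r/4}$.

\smallskip
Now choose $N\ge1$ with $(1-\theta)^N<\theta^3$. If $|a\cdot b|\ge5\cdot4^Nh$, then $N$ applications of Step~3 give $\nu(Q_{5h})<\theta^3\nu(Q)$, contradicting Step~2. So $|a\cdot b|<5\cdot4^Nh$, and the lemma holds with $L=10\cdot4^N$.
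\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Put $\alpha:=1/(L-1)$ and $M:=\max D$, and fix partners $x,y$. Given $b\in Y$, set $y(t):=y+t(b-y)$ and $\omega(t):=D(x,y(t))$. We claim that
\begin{equation}\label{eq:growth}
\omega(t)\le Mt^{1+\alpha}\quad\text{for $0\le t\le1$.}
\end{equation}
Let $t\in(0,1)$ be a point where the convex function $\omega$ is differentiable, and let $\xi$ be a partner of $y(t)$. The function $r\mapsto D(\xi,y(r))$ is minimal at $r=t$, and it differs from $\omega(r)-r(\xi-x)\cdot(b-y)$ by a constant. Using this and then~\eqref{eq:identity}, we find
\[
t\omega'(t)=(\xi-x)\cdot(y(t)-y)=D(\xi,y)+\omega(t).
\]
Apply Lemma~\ref{lem:four} with $(\xi,y)$ in place of $(x,y)$ and $(x,y(t))$ in place of $(x',y')$. Two of the three gaps vanish, and we are left with
\[
t\omega'(t)\le LD(\xi,y)=L\bigl(t\omega'(t)-\omega(t)\bigr).
\]
So $t\omega'\ge(1+\alpha)\omega$ almost everywhere. As $\omega$ is continuous, and locally Lipschitz on $(0,1)$, the function $\omega(t)/t^{1+\alpha}$ is nondecreasing on $(0,1]$. This proves~\eqref{eq:growth}.

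Let $R$ be the radius of a closed ball in $Y$. Given $x'\in X$, we can choose $b$ in this ball with $|(x'-x)\cdot(b-y)|\ge R|x'-x|$. Lemma~\ref{lem:four} with $y'=y(t)$ now gives
\[
tR|x'-x|\le L\bigl(D(x',y)+Mt^{1+\alpha}\bigr)\quad\text{for $0\le t\le1$.}
\]
Take $t=(\epsilon|x'-x|)^{1/\alpha}$, where $\epsilon>0$ satisfies $\epsilon\diam X\le1$ and $LM\epsilon\le R/2$. The last term is then absorbed by the left side. Arguing in the same way with $X$ and $Y$ exchanged, we obtain $c>0$, independent of the partners $x,y$, such that
\begin{equation}\label{eq:lower}
D(x',y)\ge c|x'-x|^{1+1/\alpha}
\quad\text{and}\quad
D(x,y')\ge c|y'-y|^{1+1/\alpha}
\end{equation}
for all $x'\in X$ and $y'\in Y$. In particular partners are unique, which defines the bijection $F$.

If $y=F(x)$ and $y'=F(x')$, then~\eqref{eq:identity} gives $D(x',y)+D(x,y')\le|x'-x|\,|y'-y|$. By~\eqref{eq:lower} this implies $|y'-y|\le c^{-\alpha}|x'-x|^\alpha$, and hence $D(x',y)\le c^{-\alpha}|x'-x|^{1+\alpha}$. Since $D(x',y)=u(x')-u(x)-y\cdot(x'-x)$, the estimates for $u$ and $F$ are proved. Those for $v$ and $F^{-1}$ are symmetric.
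\end{proof}

\section{Regularity in the charts: proof of Theorem~A}\label{sec:charts}
We return to $A$ and $B$, under the hypotheses of Theorem~A. Let $x\in A$ and $y\in B$ be partners, and let $g\in G$ be the transposition of $i$ and $j$. By~\eqref{eq:pairing} and the invariance of $\psi$,
\begin{equation}\label{eq:order}
0\le D(x,gy)=\langle x,y\rangle-\langle x,gy\rangle=-(d+2)(x_i-x_j)(y_i-y_j).
\end{equation}
So the coordinates of partners are oppositely ordered, in the weak sense.

\begin{lem}\label{lem:pair}
For every dual pair $(X,Y)$, Theorem~\ref{thm:holder} applies to $D|_{X\times Y}$ in the coordinates of Section~\ref{sec:setup}, with marginals $\mu|_X$ and $\nu|_Y$. In particular, each point of $X$ has exactly one partner in $Y$, and conversely.
\end{lem}
\begin{proof}
By~\eqref{eq:order}, if the $i$th coordinate of a point is its only largest (smallest) one, then the $i$th coordinate of any partner is minimal (maximal). Thus partners of points of $X^\circ$ lie in $Y$, and partners of points of $Y^\circ$ lie in $X$. Since $X\setminus X^\circ$ and $Y\setminus Y^\circ$ are null sets, $\pi|_{X\times Y}$ has marginals $\mu|_X$ and $\nu|_Y$. These have mass $1/(d+2)$ by symmetry. The remaining hypotheses are~\eqref{eq:chart} and Lemma~\ref{lem:doubling}.
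\end{proof}

\begin{proof}[Proof of Theorem~A]
Part~(i) is contained in Lemma~\ref{lem:pair}, as one $\theta$ works for all the finitely many charts.

For~(ii), work in coordinates on a dual pair $(X,Y)$, and let $f_\mu$ and $f_\nu$ be the densities. The homeomorphism $F\colon X\to Y$ takes $\mu$ to $\nu$, and it takes $X^\circ$ to $Y^\circ$ by invariance of domain. For a Borel set $E\subset X^\circ$ we therefore have
\[
|\nabla u(E)|=\int_{F(E)}\frac{d\nu}{f_\nu}=\int_E\rho,
\quad\text{where}\quad
\rho:=\frac{f_\mu}{f_\nu\circ\nabla u}>0.
\]
By~(i), $u$ is strictly convex and $C^{1,\alpha}$. If $u\in C^{k+1,\alpha}_{\mathrm{loc}}(X^\circ)$ for some $k\ge0$, then $\rho\in C^{k,\alpha}_{\mathrm{loc}}(X^\circ)$, so $u\in C^{k+2,\alpha}_{\mathrm{loc}}(X^\circ)$ by Theorem~\ref{thm:schauder}. Thus $u$ is smooth, and $\det\nabla^2u=\rho>0$. The same argument applies to $v$.
\end{proof}

\begin{rmk}
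For smooth doubling densities, positivity is not stated explicitly in~\cite{AHJMM}, but it has to be understood. Indeed, let $d=1$, let $\nu$ be Lebesgue measure, and let the density of $\mu$ be smooth, with a double zero at the midpoint of each edge and no other zeros. Then $\mu$ is doubling. In coordinates centered at a midpoint and its partner, $u'(s)$ is comparable to $s^3$. So $u''(0)=0$, and $v$ is not $C^2$.
\end{rmk}

\section{The c-gradient at singular points: proof of Theorem~B}\label{sec:singular}
The main point is that a point on the boundary of a facet $\sigma_i$ has no partners outside $T_i$.

\begin{proof}[Proof of Theorem~B]
Let $x\in\sigma_i$, and let $y\in B$ be any partner of $x$. Among the indices $k$ with $x_k$ maximal, choose one with $y_k$ least. By~\eqref{eq:order}, $y_k$ is a smallest coordinate of $y$, so $(x,y)\in S_k\times\tau_k$.

Suppose $y_j>y_i$ for some $j$. Then~\eqref{eq:order} forces $x_j=x_i=0$, and so $k\ne i,j$. The transposition $g$ of $i$ and $j$ therefore fixes $x$ and preserves $\tau_k$. But then $y$ and $gy$ are distinct partners of $x$ in $\tau_k$, contradicting Lemma~\ref{lem:pair}. Hence $y\in T_i$.

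Lemma~\ref{lem:pair} for the pair $(\sigma_i,T_i)$ now shows that $\partial^c\phi$ is single-valued and $\alpha$-H\"older on each closed facet. To compare $x\in\sigma_i$ with $x'\in\sigma_j$, where $i\ne j$, choose $k\notin\{i,j\}$ with $x_k$ as large as possible. Since $x_j=x_j-x'_j$ is bounded by a constant times $|x-x'|$, we have
\begin{equation}\label{eq:bridge}
z:=x+x_j(m_k-m_j)\in\sigma_i\cap\sigma_j
\quad\text{and}\quad
|x-z|+|z-x'|\le C|x-x'|.
\end{equation}
So $\partial^c\phi$ is $\alpha$-H\"older on $A$. The same holds for $\partial^c\psi$ on $B$. The two maps are mutually inverse, because each sends a point to its unique partner.

Finally, $\partial^c\phi$ is a $G$-equivariant bijection, so $x$ and $y=\partial^c\phi(x)$ are fixed by the same transpositions. Together with~\eqref{eq:order}, this shows that $x_i<x_j$ if and only if $y_i>y_j$. Hence $\partial^c\phi$ maps $S_i^\circ$ onto $\tau_i^\circ$ and $\sigma_i^\circ$ onto $T_i^\circ$, and thus $A_{\reg}$ onto $B_{\reg}$.
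\end{proof}

\section{The completed Hessian metric: proof of Theorem~C}\label{sec:completions}
Here we follow~\cite{AHJMM}, apart from a shorter treatment of the fibers. Recall that $d_\phi$, being a Riemannian distance, induces the usual topology on $A_{\reg}$.

\begin{proof}[Proof of Theorem~C]
For $x,x'\in\sigma_i^\circ$, put $w(t):=\phi(x+t(x'-x))$. The Cauchy--Schwarz inequality and Theorem~A give
\[
d_\phi(x,x')\le\int_0^1\sqrt{w''(t)}\,dt\le\sqrt{w'(1)-w'(0)}\le C|x-x'|^{(1+\alpha)/2}.
\]
By continuity, the resulting bound on $d_\phi$ holds on $\sigma_i\cap A_{\reg}$. If $x\in A_{\reg}$, then the point $z$ in~\eqref{eq:bridge} is also regular, because either $z=x$ or $z\in S_k^\circ$. So the bound holds on all of $A_{\reg}$, with a larger constant.

As $A_{\reg}$ is dense in $A$, the identity extends uniquely to a H\"older map $\chi\colon A\to\widehat A$. Its image is compact and dense, so $\chi$ is surjective. Suppose $\chi(x)=p\in A_{\reg}$. A sequence in $A_{\reg}$ tending to $x$ then tends to $p$ for $d_\phi$, hence also in $A$, so $x=p$. This gives $\chi^{-1}(A_{\reg})=A_{\reg}$.

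For $p\in\widehat A$ and $r>0$, the set $U_r:=\{x\in A_{\reg}: d_\phi(x,p)<r\}$ is path connected. Indeed, given $x,x'\in U_r$, choose $q\in A_{\reg}$ with $\epsilon:=d_\phi(q,p)$ so small that $x,x'\in U_{r-2\epsilon}$. Then $q$ is joined to $x$ and to $x'$ by paths of length less than $r-\epsilon$, and these stay in $U_r$. By continuity of $\chi$ and density of $A_{\reg}$, we have $\chi^{-1}(p)=\bigcap_{r>0}\overline{U_r}$, with closures taken in $A$. This is a nested intersection of compact connected sets, so it is connected.

If $d\le2$, then $A\setminus A_{\reg}$ is finite, so all fibers are points. Then $\chi$ is a continuous bijection from a compact space to a metric space, hence a homeomorphism. The proof for $B$ is the same.
\end{proof}

\begin{thebibliography}{HJMM24}

\bibitem[AH23]{AH23}
R.~Andreasson and J.~Hultgren.
\emph{Solvability of Monge--Amp\`ere equations and tropical affine structures on reflexive polytopes}.
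arXiv:2303.05276.

\bibitem[AHJMM]{AHJMM}
R.~Andreasson, J.~Hultgren, M.~Jonsson, E.~Mazzon and N.~McCleerey.
\emph{Regularity of the solution to a real Monge--Amp\`ere equation on the boundary of a simplex}.
arXiv:2403.01620.

\bibitem[BF34]{BF34}
T.~Bonnesen and W.~Fenchel.
\emph{Theorie der konvexen K\"orper}.
Springer, Berlin, 1934.

\bibitem[Caf90]{Caf90}
L.~A.~Caffarelli.
\emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}.
Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem[Caf92a]{Caf92a}
L.~A.~Caffarelli.
\emph{The regularity of mappings with a convex potential}.
J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem[Caf92b]{Caf92b}
L.~A.~Caffarelli.
\emph{Boundary regularity of maps with convex potentials}.
Comm. Pure Appl. Math. \textbf{45} (1992), 1141--1151.

\bibitem[CY82]{CY82}
S.-Y.~Cheng and S.-T.~Yau.
\emph{The real Monge--Amp\`ere equation and affine flat structures}.
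In: Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations, Science Press, Beijing, 1982, 339--370.

\bibitem[CT25]{CT25}
T.~C.~Collins and F.~Tong.
\emph{Boundary regularity of optimal transport maps on convex domains}.
arXiv:2507.05395.

\bibitem[DH24]{DH24}
T.~Delcroix and J.~Hultgren.
\emph{SYZ and optimal transport stability of Weyl polytopes}.
arXiv:2406.02068.

\bibitem[Fig17]{Fig17}
A.~Figalli.
\emph{The Monge--Amp\`ere equation and its applications}.
European Mathematical Society, Z\"urich, 2017.

\bibitem[FM04]{FM04}
L.~Forzani and D.~Maldonado.
\emph{Properties of the solutions to the Monge--Amp\`ere equation}.
Nonlinear Anal. \textbf{57} (2004), 815--829.

\bibitem[HJMM24]{HJMM24}
J.~Hultgren, M.~Jonsson, E.~Mazzon and N.~McCleerey.
\emph{Tropical and non-Archimedean Monge--Amp\`ere equations for a class of Calabi--Yau hypersurfaces}.
Adv. Math. \textbf{439} (2024), 109494.

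\bibitem[JS22]{JS22}
Y.~Jhaveri and O.~Savin.
\emph{On the regularity of optimal transports between degenerate densities}.
Arch. Ration. Mech. Anal. \textbf{245} (2022), 819--861. arXiv:2105.04312.

\bibitem[Li22]{Li22}
Y.~Li.
\emph{Strominger--Yau--Zaslow conjecture for Calabi--Yau hypersurfaces in the Fermat family}.
Acta Math. \textbf{229} (2022), 1--53.

\bibitem[Wu26]{Wu26}
X.~Wu.
\emph{Sharp global Hessian estimates in optimal transport}.
arXiv:2612.31195.

\end{thebibliography}

\end{document}
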